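\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\begin{document}

\title{Hide and Seek in Networks with Many Seeking Units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloch, Dutta and Dziubi\'nski found the best networks in which to hide from a seeker who attacks one node. We allow the seeker to attack $k$ of the $n$ nodes. For every benefit function, one of $k+2$ explicit networks is optimal up to an error of second order in the hider's loss. We solve the game exactly for all concave benefits when $n>5k$, and give conditions for exact optimality of the networks that replace the core-periphery network when benefits grow faster.
\end{abstract}

\section{Introduction}

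This paper studies how the leader of a covert organisation should link its members when the authorities can raid several of them at once. A raid removes its target and exposes the target's contacts. The leader wants to escape exposure and to remain connected to as much of the organisation as possible.

\citet{BDD}, henceforth BDD, model this conflict as a zero-sum game. A hider builds a network on $n$ nodes and hides at one of them. A seeker, who sees the network, attacks a single node. The hider pays a penalty $\beta$ if he is exposed, and otherwise receives an increasing function $f$ of the size of his residual component. Their main theorem says that some optimal network consists of singletons together with a cycle or a core-periphery network. They leave open the case of a seeker with $k>1$ units, which is our subject.

The networks that emerge have a complete core and a periphery in which each node has $d$ contacts of its own in the core. We obtain three results.

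First, for all $n$, $k$, $f$ and $\beta$, either the empty network or one of these networks with $d\le k+1$ is nearly optimal. Let $\ell^*$ be the fraction of the ideal payoff that the hider loses in equilibrium, and let $\ell$ be the corresponding fraction for the best of these $k+2$ designs, which has a closed form. Theorem~\ref{th:all} shows that
\[
1/\ell\ \le\ 1/\ell^*\ \le\ 1/\ell+7 .
\]
For fixed $k$ both losses are of order $1/n$, and they differ by $O(1/n^2)$. The constant $7$ cannot be replaced by a number below $1/3$.

Second, for $n>5k$ we find the exact value and an optimal network for a class of benefits that contains every concave $f$ (Theorem~\ref{th:exact}). For $k=1$ the class contains every $f$. For $n\ge6$ we thus recover the architectures of BDD, with the added conclusion that $0$, $1$ or $n$ singletons always suffice.

Third, we give conditions under which a given $d\le k$ is exactly optimal (Theorem~\ref{th:deep}). The power functions $f(x)=x^\alpha$ already call for every $d$ from $1$ to $k+1$, and we locate the exponents at which the design changes (Theorem~\ref{th:power}).

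The new architectures arise because several units give the seeker a trade-off of her own. She can cut off a periphery node by removing its $d$ contacts, but these $d$ units then inspect only one hiding place. Thus $d$ contacts may deter disruption even when $d\le k$, so that they cannot prevent it.

\section{Related literature}

The closest work is BDD, whose theorems we cite by their numbers in the arXiv version. We take from them the model, the core-periphery networks of Theorem~\ref{th:exact}, and the idea of treating singletons, leaves with their neighbours, and the remaining nodes separately. Their Theorem~3 shows that $0$, $1$ or $n$ singletons suffice when $k=1$ and $f$ is linear. In a later paper, \citet{BDD2} study a different game, in which the seeker explores a network that she cannot see.

Attackers with several units appear in \citet{DG}, where the designer has nobody to hide and may respond with a $(k+1)$-connected network. They also appear in inspection games on a fixed structure, such as that of \citet{DSA}. With one unit, a fixed network and no disruption, the value is governed by fractional domination \citep{Fisher}.

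Our covering lemma is related to bounds on the domination number of graphs of minimum degree two \citep{MS,LR}. Deleting redundant links and sorting paths of degree-two nodes by their length modulo three are techniques from that literature. The lemma differs from those bounds in that it concerns a random set that is too small to dominate, and requires a fixed probability of coverage at every node.

\section{The Model}

Let $n>k\ge1$. The hider chooses a graph $G$ on a set $V$ of $n$ nodes, which both players observe. Then, simultaneously, the hider picks a node $h$ and the seeker picks an \emph{attack} $K\subseteq V$ with $|K|\le k$. Write $N(v)$ for the set of neighbours of $v$, $N[v]=N(v)\cup\{v\}$ and $N[K]=\bigcup_{v\in K}N[v]$. The set $K$ \emph{dominates} the nodes of $N[K]$. A \emph{singleton} is a node of degree $0$ and a \emph{leaf} is a node of degree $1$.

If $h\in N[K]$, the hider is captured and receives $-\beta\le0$. Otherwise he receives $f(x)$, where $x$ is the size of his component in $G-K$. The function $f$ is strictly increasing, $f(0)=0$, and the game is zero-sum. The model of BDD is the case $k=1$.

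We add $\beta$ to all of the hider's payoffs, so that he receives $0$ if captured and $g(x)=f(x)+\beta$ otherwise. Let $\Pi(G)$ be the value, in mixed strategies, of the game played on $G$. The equilibrium payoff is $\Pi^*=\max_G\Pi(G)$, and a maximiser is an \emph{optimal network}. For weights $w$ on the nodes we write $w(A)=\sum_{v\in A}w_v$. We also write $x_+=\max(x,0)$.

A \emph{cell of degree $d$} consists of a periphery node and its $d$ neighbours, called its contacts. In a \emph{cell network} the cells are disjoint, and the nodes that are not periphery nodes form a complete graph. For $1\le d\le k+1$, let $G_d$ be the cell network with $m_d=\lfloor n/(d+1)\rfloor$ cells, all of degree $d$. Let $G_0$ be the empty network. Its value is
\[
W_0=(1-k/n)\,g(1).
\]

We use two standard facts. The first is the theorem of \citet{Ore}: a graph without singletons is dominated by some set containing at most half of its nodes. The second concerns rounding. Call a random integer with mean $\mu$ \emph{balanced} if it takes values in $\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$. Two balanced variables can be coupled so that their sum is balanced and their covariance is at most $0$. Indeed, either the two events of rounding up or the two events of rounding down can be made disjoint. By induction, any probabilities $p_v$ with $\sum_vp_v\le k$ are the marginals of a random attack.

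\section{The Characterization Results}

We first treat an arbitrary benefit function. The plan is to show that, against any hiding strategy on any network, the seeker can find pieces that she can attack as if they were cells. We then turn to exact solutions. The first lemma disposes of two easy situations.

\begin{lemma}\label{easy}
If $n\le2k$, then $G_0$ is optimal. If $n>2k$ and $G$ has at least $2k$ singletons, then $\Pi(G)\le\max\{W_0,(1-2k/n)g(n-2k)\}$.
\end{lemma}

\begin{proof}
Take a set that dominates the non-singletons and contains at most half of them. Attack each of its nodes with probability $\min(1,2k/n)$, and each singleton with probability $k/n$. These probabilities sum to at most $k$. A singleton pays $W_0$. Any other node pays $0$ in the first case, and lies in a component of size at most $n-2k$ in the second.
\end{proof}

From now on $n>2k$. For integers $0\le j\le k$ and $1\le d\le k+1$, put
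\begin{equation}\label{W}
g_j=g(n-k-j),\qquad a_{d,j}=k-j(d-1),\qquad
W_d=\min_{0\le j\le k/d}\Big(1-\frac{a_{d,j}}{m_d}\Big)g_j .
\end{equation}
An attack $K$ \emph{cuts off} a node $v$ if $v\notin K$ and $N(v)\subseteq K$.

\begin{lemma}\label{lower}
Hiding uniformly in the periphery of $G_d$ guarantees $W_d$.
\end{lemma}

\begin{proof}
An attack that cuts off exactly $j$ periphery nodes meets at most $j+(k-jd)=a_{d,j}$ cells. In any other cell the hider escapes, and his component has at least $n-k-j$ nodes.
\end{proof}

\begin{lemma}\label{budget}
Let $w$ be a hiding strategy that avoids singletons and guarantees $X$. If an attack $K$ cuts off at least $j$ nodes, where $0\le j\le k$, then $w(N[K])\le1-X/g_j$.
\end{lemma}

\begin{proof}
Enlarge $K$ to exactly $k$ nodes, avoiding these $j$ nodes. A hider who escapes keeps all his neighbours, so he is not at one of them. His component therefore has at most $n-k-j$ nodes, and $X\le(1-w(N[K]))g_j$.
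\end{proof}

We now define the pieces that stand in for cells. Let $w\ge0$ be weights on the non-singletons. A \emph{probe} is a triple $(v,u,A)$ in which $v$ is not a singleton, $u\in N[v]$ and $A\subseteq N[u]$. Its \emph{centre} is $v$, its \emph{degree} is $d=\min(\deg v,k+1)$, its \emph{weight} is $w(A)$ and its \emph{density} is $w(A)/(d+1)$. Probes are \emph{separated} if their sets $A$ are disjoint and their centres are distinct and non-adjacent.

The seeker can \emph{touch} a probe by attacking $u$. If $d\le k$, she can instead \emph{cut} it by attacking the $d$ nodes of $N(v)$. Both actions dominate $A$, since $N[u]\subseteq N[N(v)]$. Both use only nodes of $N[v]$. Hence, when she touches and cuts separated probes, the centre of each cut probe is cut off.

\begin{lemma}\label{probes}
For every $\rho>0$ there is a family of separated probes, each of density greater than $\rho$, whose total weight is at least $(w(V)-\rho n)/2$.
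\end{lemma}

\begin{proof}
Start with the set $Z$ of all non-singletons, and repeat the following step while $w(Z)>\rho n$. Since
\[
\sum_{u\in V}\ \sum_{v\in N[u]\cap Z}\frac{w_v}{\deg v+1}=w(Z),
\]
the inner sum exceeds $\rho$ at some node $u'$. Let $v$ have least degree in $N[u']\cap Z$. Then $w(N[u']\cap Z)>\rho(\deg v+1)$. Choose $u\in N[v]$ to maximise the weight of $A=N[u]\cap Z$. As $u'$ and $v$ are both candidates, the probe $(v,u,A)$ has density greater than $\rho$, and $w(N[v]\cap Z)\le w(A)$. Record this probe and delete $N[u]\cup N[v]$ from $Z$. This lowers $w(Z)$ by at most $2w(A)$, and separates the probe from all later ones.
\end{proof}

\begin{lemma}\label{median}
Suppose that a hiding strategy avoids singletons and guarantees $X=(1-x)g_0$, where $x>0$. Then there are $d\in\{1,\dots,k+1\}$ and $p>0$ such that
\begin{equation}\label{pd}
p\,m_d\ge1-5x\qquad\text{and}\qquad p\,a_{d,j}\le1-X/g_j\quad(0\le j\le k/d).
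\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\rho=\max_{1\le d\le k+1}\ \min_{0\le j\le k/d}\ \frac{1-X/g_j}{(d+1)a_{d,j}} .
\]
The term $d=k+1$ shows that $\rho>0$. Apply Lemma~\ref{probes} to the hiding strategy.

Suppose that the family contains $2k-1$ probes, of degrees $d_1\le\dots\le d_{2k-1}$. Let $d=d_k$ and choose $j\le k/d$ with $1-X/g_j\le\rho(d+1)a_{d,j}$. Cut the first $j$ probes, which takes $c=d_1+\dots+d_j\le jd$ units, and touch the last $k-c$. The touched probes have indices at least $k+c$, so they differ from the cut ones and have degree at least $d$. The attack cuts off $j$ nodes and dominates weight greater than
\[
\rho\big(c+j+(k-c)(d+1)\big)\ \ge\ \rho\big(k(d+1)+j-jd^2\big)=\rho(d+1)a_{d,j}.
\]
This contradicts Lemma~\ref{budget}.

So two attacks suffice to touch all the probes. By Lemma~\ref{budget} with $j=0$, their total weight is at most $2x$. Hence $\rho n\ge1-4x$. Take $d$ attaining $\rho$ and put $p=\rho(d+1)$. The second part of \eqref{pd} holds by definition, and for $j=0$ it gives $p\le x$. Thus $pm_d\ge\rho n-p\ge1-5x$.
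\end{proof}

We measure losses against $g_0=g(n-k)$, the payoff of a hider who escapes and loses only the $k$ attacked nodes. Let
\[
\ell^*=1-\Pi^*/g_0,\qquad \ell=1-\max_{0\le d\le k+1}W_d/g_0 .
\]

\begin{theorem}\label{th:all}
For all $k\ge1$, $n>2k$, $f$ and $\beta$,
\[
\frac1\ell\ \le\ \frac1{\ell^*}\ \le\ \frac1\ell+7 .
\]
In particular, one of $G_0,\dots,G_{k+1}$ guarantees at least $\Pi^*-7\ell^2g_0$, where $\ell\le k/\lfloor n/(k+2)\rfloor$.
\end{theorem}

\begin{proof}
The first inequality follows from Lemma~\ref{lower}. For the second we may assume that $1/\ell^*>7$ and $\Pi^*>W_0$. A uniformly random attack on $k$ nodes shows that $\ell^*\ge k/n$. Let $G$ be optimal. We claim that \eqref{pd} holds for some $d$, $p$ and $X=(1-x)g_0$ with $1/x\ge1/\ell^*-2$.

If $G$ has at least $2k$ singletons, then $\Pi^*\le(1-2k/n)g_k$ by Lemma~\ref{easy}. We can take $X=\Pi^*$, $d=1$ and $p=2/n$.

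Otherwise fix $2k$ nodes that include all singletons. Let $X\le\Pi^*$ be the value on $G$ when the hider must avoid singletons, so that Lemma~\ref{median} applies. With probability $1-2k/n$ let the seeker play optimally in this restricted game. With probability $2k/n$ let her attack a uniformly random half of the fixed nodes. A singleton then pays at most $W_0<\Pi^*$, so
\[
\Pi^*\le(1-2k/n)X+(2k/n)g_0 .
\]
This gives $1/x\ge(1-2k/n)/\ell^*\ge1/\ell^*-2$, as claimed.

Now $x<1/5$, and \eqref{pd} gives, for every $j\le k/d$,
\[
g_0-\Big(1-\frac{a_{d,j}}{m_d}\Big)g_j\ \le\ g_0-g_j+\frac{g_j-X}{1-5x}\ \le\ \frac{g_0-X}{1-5x}.
\]
Hence $1/\ell\ge1/x-5\ge1/\ell^*-7$. Finally, $\ell-\ell^*\le7\ell\ell^*\le7\ell^2$, and the bound on $\ell$ comes from $W_{k+1}$.
\end{proof}

\begin{remark}\label{sharp}
No constant below $1/3$ can replace $7$. Let $k\equiv1\pmod3$, let $n$ be a large multiple of $3$, and take $\beta=0$ and $f(x)=\varepsilon x+\mathbf 1\{x>n-2k\}$. For small $\varepsilon$ we have $1/\ell\le n/(3k)$. Consider the cell network with $k-1$ cells of degree $1$ and all other nodes in cells of degree $2$. It has $(n+k-1)/3$ cells, and no attack cuts off $k$ periphery nodes. So $\liminf_{\varepsilon\to0}(1/\ell^*-1/\ell)\ge(k-1)/(3k)$.
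\end{remark}

To remove the error term we construct an explicit strategy for the seeker. With one unit, a uniformly random attack on $r$ nodes dominates a node of degree at least two with probability at least $3/r$. With several units the neighbourhoods of the attacked nodes may overlap. The next lemma, proved in the Appendix, shows that the same rate per unit can still be achieved.

\begin{lemma}\label{cover}
Let $F$ be a graph on $r$ nodes, let $R$ be a set of nodes of degree at least $2$, and let $0\le\pi\le3/5$. There are a balanced variable $i$ with mean $\pi r/3$ and a random set of at most $i$ nodes that dominates each node of $R$ with probability at least $\pi$.
\end{lemma}

Put $L=n-2k$. For odd $n>5k$ we need two more networks. The network $G_O$ is the cell network with $(n-3)/2$ cells of degree $1$ and one of degree $2$. The network $G_S$ consists of a singleton and a cell network with $(n-1)/2$ cells of degree $1$. Define
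\begin{gather*}
W_O=\Big(\frac1{g(L)}+\frac{2k}{(L-1)g(L+1)}\Big)^{-1},\qquad
W_S=\min_{0\le t\le1}\max\{(1-t)g(1),\varphi(t)\},\\
\text{where}\quad\varphi(t)=\frac{(1-t)(L-1)g(L-1)+t(L+1)g(L+1)}{n-1}.
\end{gather*}

\begin{lemma}\label{odd}
For odd $n>5k$ we have $\Pi(G_O)\ge W_O$ and $\Pi(G_S)\ge W_S$.
\end{lemma}

\begin{proof}
In $G_O$, hide at each of the $m=(n-3)/2$ leaves with probability $p=2W_O/((L-1)g(L+1))$. Then
\[
1-kp=W_O/g(L),\qquad (m-k+1)p=W_O/g(L+1).
\]
Subtracting shows that $1-mp>0$. Put this probability on the remaining periphery node. If the attack misses the cell of degree $2$, the hider escapes with probability at least $1-kp$ and keeps at least $L$ nodes. If it meets that cell, he escapes with probability at least $(m-k+1)p$ and keeps at least $L+1$ nodes.

In $G_S$, the singleton pays $g(1)$ if it is not attacked and $0$ if it is. A uniformly random leaf pays at least $\varphi(0)$ and $\varphi(1)$ in these two cases. This $2\times2$ game has value $W_S$.
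\end{proof}

\begin{lemma}\label{upper}
Let $n>5k$ and $0\le\theta\le1$, and suppose that $g(L+e)\le M/(L-\theta e)$ for $e=0,\dots,k$. Then
\[
\Pi^*\le\begin{cases}
\max\{W_0,\ M/n\},& n\text{ even},\\[2pt]
\max\Big\{W_0,\ W_S,\ \dfrac{(L-1)M}{(n-1)L-2k\theta}\Big\},& n\text{ odd}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $G$ have $s$ singletons. Call the neighbour of a leaf a \emph{support}, except that in a two-node component only one node is so designated. Pair each of the $m$ supports with one of its leaves. Let $F$ be the graph induced by the other $r=n-s-2m$ non-singletons, and let $R$ be the set of nodes of $F$ adjacent to no support. A node of $R$ is not a leaf and has all its neighbours in $F$, so it has degree at least $2$ in $F$. Let $r'=r$ if $r\ge3$. If $r\le2$, then $R$ is empty and we let $r'=0$.

Suppose that the seeker attacks $b$ singletons, $i$ nodes of $F$ and $j=k-b-i$ supports. A hider who escapes at a non-singleton then has a component of size at most
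\begin{equation}\label{size}
n-s-2j-i=L+i+2b-s .
\end{equation}

\emph{Case 1: $r\ge1$ or $s$ is even.} Let $\sigma=s/2$ if $s\ne1$ and $\sigma=2/3$ if $s=1$. Put
\[
\pi=\frac{k}{m+r'/3+\sigma},\qquad z=n\pi-2k=\pi\Big(r-\frac{2r'}3+s-2\sigma\Big).
\]
Since $n\ge6$, the denominator of $\pi$ is at least $n/3$, so $\pi\le3/5$. The last expression shows that $z\ge0$. If $n$ is odd, then $r\ge1$, and $r\ge2$ when $s=1$. The same expression then gives $z\ge\pi$, that is, $z\ge2k/(n-1)$.

Take $i$ and a set of $i$ nodes of $F$ from Lemma~\ref{cover}, enlarging the set if necessary. If $r'=0$, take $i=0$. Couple $i$ with a balanced $b$ of mean $\pi\sigma$, so that $i+b$ is balanced and the covariance is at most $0$. Then $j=k-b-i$ is balanced with mean $\pi m$. Choose the $b$ singletons and the $j$ supports uniformly. Every non-singleton is now dominated with probability at least $\pi$.

Let $e=i$ if $s\ne1$ and $e=(i+2b-1)_+$ if $s=1$. Then $0\le e\le i+b\le k$. We claim that the size in \eqref{size} is at most $L+e$, and that $\E e\le z$. For $s\ne1$ this holds because $\E b\le3s/10\le\lfloor s/2\rfloor$ and $\E i=\pi r'/3\le z$. For $s=1$ the bound on the size is immediate. Moreover $e=i+2b-\mathbf 1\{i+b\ge1\}$ and $i+b$ is balanced, so
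\[
\E e=\max\{2\pi/3,\ \E i+4\pi/3-1\}.
\]
This is at most $z$, since $z\ge2\pi/3$, $z\ge\E i-\pi/3$ and $\pi\le3/5$.

The seeker's strategy is this distribution reweighted in proportion to $y=L-\theta e>0$. Since $y\,g(L+e)\le M$, a non-singleton pays at most
\[
\frac{(1-\pi)M}{\E y}\ \le\ \frac Mn\cdot\frac{L-z}{L-\theta z}.
\]
The right side is non-increasing in $z\in[0,L)$. At $z=0$ and at $z=2k/(n-1)$ it equals the last term of the bound for even and for odd $n$, respectively.

It remains to show that a singleton pays at most $W_0$, that is, $\E[by]/(s\,\E y)\ge k/n$. For $s\ge2$, the covariance of $b$ and $y$ is non-negative, so this ratio is at least $\pi/2\ge k/n$. For $s=1$ it is at least $\frac{2\pi}3(1-\bar e/L)$, where $\bar e\le\min(k,\lceil z+\pi\rceil)$ is the largest value of $e$. Recall that $L\ge3k+1$. If $z\ge k/4$, then $\pi\ge9k/(4n)$ and $\bar e/L\le1/3$. If $z<k/4$, then $2k/n\le\pi<1/2$ and $\bar e\le\lceil(k+2)/4\rceil\le L/4$. In both cases the ratio is at least $k/n$.

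\emph{Case 2: $r=0$ and $s$ is odd.} Then $n$ is odd, and we may assume $m\ge1$. Let $X=\max(W_0,W_S)$ and $t=(1-X/g(1))_+\le k/n$. As $\varphi$ is increasing, the definition of $W_S$ gives $\varphi(t)\le X$. Let $b$ be balanced with mean $st$, and attack $b$ singletons and $\min(m,k-b)$ supports, chosen uniformly. A singleton pays at most $X$.

If $s=1$, any other node pays at most $\varphi(t)$ by \eqref{size}. If $s\ge3$, then $2b\le s-1$, so the size in \eqref{size} is at most $L-1$. Since $b$ is balanced and $t\le k/n$, the probability of escape is at most
\[
\Big(1-\frac{2(k-st)}{n-s}\Big)_+\le1-\frac{2(k-t)}{n-1}=\frac{(1-t)(L-1)+t(L+1)}{n-1}.
\]
Again the payoff is at most $\varphi(t)$.
\end{proof}

These lemmas give the exact solution. The quantity $T(n,0)$ of BDD becomes
\[
T=(L-1)f(L+1)-Lf(L).
\]

\begin{theorem}\label{th:exact}
Let $k\ge1$ and $n>5k$.
\begin{itemize}
\item[(i)] Suppose that $T\le\beta$ and that $1/g$ is convex on $\{L,\dots,L+k\}$. Both conditions hold whenever $f$ is concave. If $n$ is even, then $G_0$ or $G_1$ is optimal and
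\[
\Pi^*=\max\{(1-k/n)g(1),\ (1-2k/n)g(n-2k)\}.
\]
If $n$ is odd, then $G_0$, $G_O$ or $G_S$ is optimal and $\Pi^*=\max\{W_0,W_O,W_S\}$.
\item[(ii)] Suppose that $e=k$ maximises $(L-e)g(L+e)$ over $\{0,\dots,k\}$. Suppose also that $k=1$, or that $3\mid n$ and $j=0$ attains $W_2$ in \eqref{W}. Then $\Pi^*$ is the largest of $(1-3k/n)g(n-k)$, $W_0$ and, for odd $n$, $W_S$. The first of these is guaranteed by the cycle if $k=1$, and by $G_2$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
The lower bounds come from Lemmas~\ref{lower} and~\ref{odd}, and from hiding uniformly on the cycle.

For (i), let $M=Lg(L)$ and $\theta=L(1-g(L)/g(L+1))$. The condition $T\le\beta$ is equivalent to $\theta\le1$, and convexity gives $1/g(L+e)\ge(L-\theta e)/M$. The last terms in Lemma~\ref{upper} then equal $W_1$ and $W_O$. If $f$ is concave, then $g$ is concave with $g(0)\ge0$. So $1/g$ is convex and $g(L+1)/g(L)\le(L+1)/L$, which gives $\theta<1$.

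For (ii), let $\theta=1$ and $M=(n-3k)g(n-k)$. Both last terms in Lemma~\ref{upper} then equal $M/n$.
\end{proof}

When $k=1$ the convexity condition is empty and the hypothesis of (ii) reads $T\ge\beta$, so the theorem covers all $f$ and $\beta$. For general $k$, part (ii) covers $f(x)=x^2$ with $\beta=0$ and $3\mid n$. Indeed, $(L-e)(L+e)^2$ increases for $0\le e\le L/3$, and $(n-3k+3j)(n-k-j)^2$ increases for $0\le j\le(n+3k)/9$. In that case $G_2$ is optimal and $\Pi^*=(n-3k)(n-k)^2/n$.

We next consider cells of any degree $d\le k$. If $(d+1)\mid n$, define
\[
\Delta_j=n(1-W_d/g_j)-(d+1)a_{d,j}\qquad(0\le j\le k/d).
\]
These numbers are non-negative, and $\Delta_j=0$ exactly when $j$ attains $W_d$ in \eqref{W}.

\begin{theorem}\label{th:deep}
For every $k\ge1$ and $\varepsilon\in(0,1)$ there is $n_0$, independent of $f$ and $\beta$, with the following property. Let $n\ge n_0$, $1\le d\le k$ and $(d+1)\mid n$. Suppose that
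\begin{itemize}
\item[(a)] $W_d\ge g(1)$, and $W_d\ge(1+\varepsilon/n)W_{d'}$ for all $d'\in\{1,\dots,k+1\}\setminus\{d\}$;
\item[(b)] $\Delta_j\le1-\varepsilon$ for some $0\le j<k/d$;
\item[(c)] $\Delta_j\le d-\varepsilon$ for some $1\le j\le k/d$.
\end{itemize}
Then $G_d$ is optimal and $\Pi^*=W_d$.
\end{theorem}

Conditions (b) and (c) hold automatically if some $j$ with $0<j<k/d$ attains $W_d$.

\begin{proof}
All $o(1)$ terms depend only on $k$, $\varepsilon$ and $n$. Suppose that a hiding strategy on some network guarantees more than $W_d$. As $W_d\ge g(1)$, it still does so when conditioned on avoiding singletons. Scale it to weights $w$ with $w(V)=n$, and put $U_j=n(1-W_d/g_j)$. By Lemma~\ref{budget},
\begin{equation}\label{strict}
w(N[K])<U_j\quad\text{whenever $K$ cuts off at least $j$ nodes.}
\end{equation}
By (a), for each $d'\ne d$ there is $j\le k/d'$ with
\begin{equation}\label{margin}
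U_j\le(d'+1)a_{d',j}-\varepsilon+o(1).
\end{equation}
Taking $d'=k+1$ shows that no attack dominates weight greater than $\Lambda=k(k+2)$.

\emph{Step 1: local bounds.} Lemma~\ref{probes} with $\rho=1-n^{-1/2}$ gives at least $\sqrt n/(2\Lambda)$ separated probes. Fewer than $k$ of them have any given degree $d'\ne d$. Otherwise, cutting $j$ of these and touching $k-jd'$ others would contradict \eqref{strict} and \eqref{margin}. So the number of probes of degree $d$ tends to infinity.

Let $K_0$ be a single node $\{u\}$, or a set $N(v)$ with $1\le\deg v=e\le d$. Discard the probes centred at $u$ in the first case, and those centred in $N[v]$ in the second. The sets $A$ are disjoint and $w(N[K_0])\le\Lambda$. Hence $k$ of the remaining probes of degree $d$ satisfy $w(A\setminus N[K_0])\ge d+1-o(1)$.

Complete $K_0$ to an attack on these probes. In the first case cut $j$ of them, with $j$ from (b). In the second case cut $j-1$ of them, with $j$ from (c), and note that $v$ is also cut off. Spend the other units on touching. The number of probes used is $a_{d,j}-1$ in the first case and $a_{d,j}+d-1-e$ in the second. So \eqref{strict} gives
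\[
w(N[u])\le\Delta_j+d+1+o(1),\qquad w(N[N(v)])\le\Delta_j+(d+1)(e+1-d)+o(1),
\]
for the respective $j$. For large $n$ it follows that
\begin{equation}\label{local}
w(N[u])\le d+2-\frac\varepsilon2,\qquad
w(N[N(v)])\le\begin{cases}e+1-\varepsilon/2,&e<d,\\ 2d+1,&e=d.\end{cases}
\end{equation}

\emph{Step 2: heavy nodes.} For each non-singleton $v$, let $S_v=N[v]$ if $\deg v\le d$. Otherwise let $S_v$ consist of any $d+2$ nodes of $N[v]$. Put
\[
A_u=\{v:u\in S_v\}\subseteq N[u],\quad B_u=\{v\in A_u:\deg v>d\},\quad \lambda_u=\sum_{v\in A_u}\frac{w_v}{|S_v|}.
\]
The loads $\lambda_u$ have mean $1$ and are at most $\Lambda$. Call $u$ \emph{heavy} if $\lambda_u\ge1-\eta$, where $\eta=\varepsilon/(4d+8)$. There are at least $\eta n/\Lambda$ heavy nodes.

If $v\in A_u$, then $A_u\subseteq N[N(v)]$. So by \eqref{local}, the least degree in $A_u$ is exactly $d$ when $u$ is heavy. Choose $v(u)\in A_u$ of degree $d$. We also obtain
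\begin{equation}\label{bonus}
w(A_u)=(d+1)\lambda_u+\frac{w(B_u)}{d+2}\ \ge\ d+\frac34 .
\end{equation}

Say that a heavy node $u$ \emph{blocks} a heavy node $u'$ in any of the following cases.
\begin{itemize}
\item $A_u\cap A_{u'}$ contains a node of degree $d$. Then $w(A_u\cup A_{u'})\le2d+1$ by \eqref{local}, so $w(A_u\cap A_{u'})\ge1/2$ by \eqref{bonus}.
\item $w(B_u\cap B_{u'})>w(B_u)/(k(d+2))$.
\item $v(u')$ is adjacent to $v(u)$.
\end{itemize}
Every node lies in at most $d+2$ of the sets $A_{u'}$. For fixed $u$, the three cases therefore apply to at most $2(d+2)\Lambda$, $k(d+2)^2$ and $d(d+1)$ nodes $u'$. Let $C$ be the sum of these numbers.

\emph{Step 3: the attack.} Let $j$ attain $W_d$ and put $a=a_{d,j}$. Choose $u_1,\dots,u_a$ in turn, each of largest load among the heavy nodes that are not blocked by an earlier one. This is possible for large $n$. The load of $u_i$ is at least the $((i-1)C+1)$th largest load. So the mean load of the chosen nodes is at least the mean of the $aC$ largest loads, which is at least $1$. By \eqref{bonus} and the first two cases of blocking,
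\[
w\Big(\bigcup_iA_{u_i}\Big)\ \ge\ \sum_i\Big(w(A_{u_i})-\frac{w(B_{u_i})}{d+2}\Big)\ \ge\ (d+1)a=U_j .
\]
The nodes $v(u_i)$ are distinct and non-adjacent. Attack $N(v(u_i))$ for $i\le j$, and $u_i$ for $i>j$. This uses at most $k$ units, cuts off $j$ nodes and dominates $\bigcup_iA_{u_i}$, contradicting \eqref{strict}.
\end{proof}

The conditions become explicit for power functions. Put $\alpha_0=0$, $\alpha_{k+1}=\infty$ and
\[
\alpha_d=d^2-1+\frac{k}{\lfloor k/d\rfloor}\qquad(1\le d\le k).
\]

\begin{theorem}\label{th:power}
Fix $k$, $\beta$ and $f(x)=x^\alpha$, where $\alpha_{d-1}<\alpha<\alpha_d$ and $1\le d\le k+1$. As $n\to\infty$,
\[
n\ell^*\to c_d=(d+1)k+\lfloor k/d\rfloor(\alpha-d^2+1)_+ ,
\]
and $G_d$ achieves this limit. Suppose further that $d\le k$, and that $d\nmid k$ or $\alpha<d^2$. Then $G_d$ is exactly optimal for all large $n$ divisible by $d+1$.
\end{theorem}

\begin{proof}
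We have $g_j/g_0=1-\alpha j/n+o(1/n)$. Hence, for each $1\le e\le k+1$,
\[
n(1-W_e/g_0)\to\max_{0\le j\le k/e}\{(e+1)k+j(\alpha-e^2+1)\}=c_e,
\]
while $g(1)/g_0\to0$. For $e\le k$ we have $e^2+e-1\le\alpha_e<(e+1)^2-1$. So the thresholds increase with $e$. Also, $c_e-c_{e+1}$ is non-decreasing in $\alpha$, negative below $\alpha_e$ and positive above it. Thus $d$ is the unique minimiser of $c_e$. Theorem~\ref{th:all} gives the limit, and condition (a) of Theorem~\ref{th:deep} holds for small $\varepsilon$ and large $n$.

Let $d\le k$, $\delta=\alpha-d^2+1$ and $q=\lfloor k/d\rfloor$, so that $\Delta_j\to q\delta_+-j\delta$. If $\delta\le0$, use $j=0$ in (b) and $j=1$ in (c); here $-\delta<d$ because $\alpha>\alpha_{d-1}\ge d^2-d-1$. If $\delta>0$, use $j=q$ in (c). In (b) use $j=q$ if $d\nmid k$, and otherwise use $j=q-1$ and $\delta<1$.
\end{proof}

With $k=3$, for example, the number of contacts rises from $1$ to $2$, $3$ and $4$ as $\alpha$ passes $1$, $6$ and $11$.

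\section{Conclusions}

Against $k$ seeking units, the choice between a cycle and a core-periphery network becomes a choice of how many private contacts to give each hiding place. This single parameter solves the design problem up to second order for every benefit function. It solves it exactly, with an adjustment for odd $n$, under the conditions of Theorems~\ref{th:exact} and~\ref{th:deep}.

We have not obtained an exact solution for all parameters. Remark~\ref{sharp} shows that such a solution must go beyond the networks $G_0,\dots,G_{k+1}$. Two narrower questions also remain. For concave $f$ the game is solved when $n\le2k$ and when $n>5k$, but not in between. Lemma~\ref{cover} cannot simply be extended to fill this gap, since it fails for every $\pi>3/5$ on a cycle of five nodes. The second question is whether $G_{k+1}$ is exactly optimal for steep benefits when $k\ge2$, $n$ is large and $(k+2)\mid n$.

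\appendix
\section*{Appendix}
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{cover}]
We use induction on the number of nodes plus links, the case $r=0$ being trivial. Since balanced variables can be coupled to have a balanced sum, we may assume that $F$ is connected.

Call a non-empty set $X$ \emph{removable} if there is a set $D$ with $3|D|\le|X|$ such that every node of $R\setminus N[D]$ lies outside $X$ and has at least two neighbours outside $X$. If such a set exists, we are done. Indeed, apply induction to $F-X$ and $R\setminus N[D]$, select each node of $D$ with probability $\pi$, and add a balanced number of unused units with mean $\pi(|X|/3-|D|)$. Couple these so that the total is balanced. We therefore assume that no set is removable. We shall often use that a path on $3t$ nodes is dominated by $t$ of them.

\emph{Step 1: small degrees.} Suppose that $\deg v\le1$, so that $v\notin R$. If $v$ has no neighbour of degree $2$, then $\{v\}$ is removable with $D=\varnothing$. Otherwise let $v'$ be its neighbour and $v''$ the other neighbour of $v'$. Then $\{v,v',v''\}$ is removable with $D=\{v''\}$.

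Hence all degrees are at least $2$. It suffices to treat the case where $R$ contains every node, and again we may assume that no set is removable. Call a node of degree at least $3$ a \emph{branch node}. A link between two branch nodes can be deleted by induction, so we assume that there is none.

\emph{Step 2: structure.} If there is no branch node, $F$ is a cycle. Otherwise the nodes of degree $2$ form maximal paths, called \emph{threads}, each attached to a branch node at both ends. A thread is a \emph{loop} if these branch nodes coincide. Its \emph{type} is its number of nodes modulo $3$. We show that $F$ consists of two branch nodes joined by three threads of type $1$.

A thread of type $0$ is removable unless it is a loop at a node of degree $3$. Call such a node a \emph{tip}, and its other thread its \emph{stem}. A stem is not a loop, so it does not have type $0$. If it has type $2$, then the loop, the tip and the stem lie on one path whose order is a multiple of $3$, and they form a removable set. So stems have type $1$. If every branch node is a tip, then $F$ consists of two tips, their loops and a common stem. It then has a spanning path whose order is a multiple of $3$, and is itself removable.

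Take a branch node that is not a tip. Let $Q$ be the set of branch nodes that can be reached from it along threads of type $2$. This set contains no tip. Choose $|Q|-1$ threads of type $2$ that connect $Q$, and let $X_0$ be their union with $Q$. Let $D_0$ consist of $Q$ and, for each chosen thread with $3t+2$ nodes, $t$ nodes that dominate its inner $3t$ nodes. Then $D_0$ dominates $X_0$ and all its neighbours, and $|X_0|=3|D_0|-2$.

Any further thread of type $2$ at $Q$ has both ends at $Q$, and adding it to $X_0$ would give a removable set. So all other threads at $Q$ have type $1$. They have at least $3|Q|-2(|Q|-1)=|Q|+2$ ends at $Q$, so there are at least two of them. Adding such a thread, with $3t+1$ nodes, to $X_0$ requires only $t$ more dominating nodes. Adding two of them therefore gives a removable set, unless both lead to the same node of degree $3$ outside $Q$. This must then happen for every pair. So all these threads lead to one node of degree $3$ outside $Q$, and there are at least $|Q|+2$ of them. Thus $|Q|=1$, and $F$ has the stated form.

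\emph{Step 3: the remaining graphs.} It suffices to find a random set of $q=\lfloor r/3\rfloor$ nodes that dominates each node with probability at least $3q/r$. Indeed, $\pi r/3\le r/5\le q$. So we can draw an independent balanced $i$ with mean $\pi r/3$ and keep $i$ of the $q$ nodes, chosen uniformly. Each node is then dominated with probability at least $(3q/r)(\E i/q)=\pi$.

On a cycle, take $q$ nodes spaced three apart and rotate them uniformly.

Now let $x$ and $y$ be joined by three threads of type $1$, so that $r=3q+2$. Call a set \emph{omissible} if some $q$ nodes dominate everything outside it. It is enough to find at least $r/2$ disjoint omissible sets, since a uniform choice among them misses each node with probability at most $2/r$. The following sets are omissible.
\begin{itemize}
\item The sets $\{x\}$ and $\{y\}$. To omit $y$, select $x$. What is left to dominate in each thread is a path whose order is a multiple of $3$.
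\item Any two adjacent nodes of a thread. Deleting them leaves tails at $x$ and $y$, whose orders modulo $3$ are $(1,1)$, $(0,2)$ or $(2,0)$. In the first case, continue each tail through its branch node along one of the two other threads, using each thread once. In the other cases, continue the tail of order $2$ modulo $3$ around the cycle formed by $x$, $y$ and the two other threads. Either way the remaining nodes are partitioned into paths whose orders are multiples of $3$.
\item The pair formed by the neighbour of $y$ on the first thread and the neighbour of $x$ on the third. The other $3q$ nodes lie on one path, which runs along the rest of the first thread, $x$, the second thread, $y$ and the rest of the third.
\end{itemize}
Let $o$ be the number of threads of odd order. The sets $\{x\}$ and $\{y\}$, together with a maximum matching in each thread, give $2+(r-2-o)/2$ disjoint omissible sets. This is at least $r/2$ if $o\le2$. If $o=3$, choose the matchings to avoid the pair in the last item, and add that pair. This gives $(r+1)/2$ sets.
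\end{proof}

\end{document}
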